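# Toda Field Theory Wave Functionals as Gauss–Whittaker Integrals over Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wave functional of $1+1$-dimensional conformal Toda theory is represented as an integral over $|\Delta^+|$ fields on a circle. The representation is proved non-perturbatively for every simple Lie algebra, every reduced word of the longest Weyl element and all smooth boundary data, when the coupling is below a constant depending on the algebra and the word. The Harish-Chandra function of the integral is a product of two $\Gamma$-functions for each positive root. This extends the Gauss–Whittaker integral and its product formula from quantum mechanics to field theory.

## 1. Introduction

Gerasimov, Kharchev, Marshakov, Mironov, Morozov and Olshanetsky [1] proposed that wave functions of $d+1$-dimensional Toda theories are correlators of $d$-dimensional theories with exponential interactions, and that their Harish-Chandra functions factorize over roots. They treated $d=0$ and announced $d=1$.

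The case $d=0$ is now well understood. Givental's integral [2] was derived from the Gauss decomposition and extended to the classical groups in [3]. For an arbitrary group it became an integral of the Berenstein–Kazhdan potential over a totally positive cell [4, 5]. It equals a Laplace transform of exponential functionals of Brownian motion [6].

For $d=1$, the closest result is the formal quantum Bäcklund transformation of the Liouville field, due to Braaten, Curtright and Thorn [7]. Classical Bäcklund defects are known in type $A$ [8]. On the other side, Toda field theory now has a probabilistic construction [9], and the Liouville eigenstates are identified with disk amplitudes [10]. The Toda reflection amplitudes [11] have been obtained from tails of multiplicative chaos [12]. To my knowledge, these works give no one-dimensional representation of the field-theoretic wave functional in higher rank.

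We prove such a representation for all simple Lie algebras. The one-dimensional theory is moved, as a defect, from the boundary of a half-cylinder to infinity, and leaves the Toda interaction behind it. Moving defects built from chiral fields is a familiar idea in conformal field theory; see [13]. Its implementation here needs a $q$-deformed potential and a uniform bound on oscillatory Gaussian integrals.

Section 2 states the result. Part I contains examples and checks, and Part II contains the proof. Kernel estimates and the proof of the uniform bound are in the Appendices.

## 2. General scheme and comments

Let $\mathfrak g$ be simple, of rank $r$, with real Cartan subalgebra $\mathfrak h$ and simple roots $\alpha_i$. Put $d_i=(\alpha_i,\alpha_i)/2$, with $d_i=1$ for long roots. We write $\oint=\int_0^{2\pi}d\theta/2\pi$ and $:\!e^{\Xi}\!:\,=e^{\Xi-\frac12{\rm Var}\,\Xi}$. The coupling is $\kappa>0$.

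**1) The wave functional.** Let $X(x,\theta)$, $x\ge0$, be the $\mathfrak h$-valued Dirichlet free field on the half-cylinder. Its orthonormal components are independent, and their Fourier modes satisfy
$$
\mathbb E X_0(x)X_0(x')=2\kappa\min(x,x'),\qquad 
\mathbb E X_n(x)\bar X_n(x')=\frac\kappa n\big(e^{-n|x-x'|}-e^{-n(x+x')}\big).
$$
Extend a smooth loop $\phi$ in $\mathfrak h$ harmonically:
$$
\phi(x,\theta)=\phi_0+\phi_++\phi_-,\qquad \phi_+=\overline{\phi_-}=\sum_{n\ge1}\phi_ne^{-nx+in\theta}.
$$
For $\lambda$ in the open Weyl chamber and $\mu_i>0$, set
$$
\Psi_\lambda(\phi)=\mathbb E\,e^{-\sum_i\mu_iA_i},\qquad 
A_i=\int_0^\infty\! dx\oint(2\sinh x)^{2\kappa d_i}\,e^{(\alpha_i,\phi(x,\theta)-2\kappa x\lambda)}:\!e^{(\alpha_i,X)}\!: . \tag{1}
$$
In the conventions of [9], $\kappa=\gamma^2/2$. Up to the free factor $\exp\big(-(\lambda,\phi_0)-\frac1{2\kappa}\sum n|\phi_n|^2\big)$, (1) is the disk amplitude with insertion $V_{Q-\gamma\lambda}$ and boundary value $\phi/\gamma$.

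**2) The word.** Fix a reduced word $(i_1,\dots,i_\ell)$ of $w_0$, and put
$$
a_k=\alpha_{i_k},\qquad \beta_k=s_{i_1}\cdots s_{i_{k-1}}a_k,\qquad \nu_k=(\lambda,\beta_k^\vee).
$$
Let $M$ be the lower triangular matrix with $M_{kk}=d_{i_k}$ and $M_{kl}=(a_k,a_l)$ for $k>l$. Since $s_{i_{k-1}}\cdots s_{i_1}\lambda=\lambda-\sum_{l<k}\nu_la_l$, we have
$$
(M\nu)_k=(\lambda,a_k). \tag{2}
$$

**3) The potential.** For $p\in\mathbb Z^\ell$ put $\sigma_k(p)=-\sum_lp_lM_{lk}$. In Section II.1 we construct finite sets $\mathcal P_i\subset\mathbb Z^\ell$ and explicit coefficients $c_p>0$. They satisfy $\sum_kp_ka_k=-\alpha_i$ for $p\in\mathcal P_i$, and
$$
\sum_{p\in\mathcal P_i}\sum_{k=1}^\ell c_p\sin\big(\pi\kappa\sigma_k(p)\big)\,z^{p+\mathbf e_k}=\sin\pi\kappa d_i \tag{3}
$$
as Laurent polynomials in $z_1,\dots,z_\ell$. Here $\mathbf e_k$ are the unit vectors. Define
$$
W(y,\phi)=\sum_k:\!e^{y_k}\!:+\sum_i\hat\mu_i\,e^{(\alpha_i,\phi)}\sum_{p\in\mathcal P_i}c_p:\!e^{p\cdot y}\!:,\qquad 
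\hat\mu_i=\frac{\pi\mu_i}{2\sin\pi\kappa d_i}.
$$

**4) The integral.** For small $\varepsilon>0$ put $x_k=2k\varepsilon$ and
$$
\varrho_n(x)=\int_{-\varepsilon}^{\varepsilon}\Big(1-\frac{|u|}\varepsilon\Big)e^{-n(x+u)}\mathbf 1_{x+u>0}\frac{du}\varepsilon,\qquad 
(T_n)_{kl}=\frac\kappa n(a_k,a_l)\,\varrho_n(x_k-x_l).
$$
The matrix $T_n$ is lower triangular and tends to $\kappa M/n$ as $\varepsilon\to0$.

The integration variable is a real loop $y(\theta)=v+\sum_{n\ge1}(y_ne^{in\theta}+\bar y_ne^{-in\theta})$ in $\mathbb R^\ell$. For $b_n\in\mathbb C^\ell$, consider the complex measure
$$
dP_b=\prod_{n\ge1}\frac{\exp\big(-y_n^*T_n^{-1}(y_n-b_n)\big)}{\pi^\ell\det T_n}\,d^{2\ell}y_n. \tag{4}
$$
Taking $b_{k,n}=(a_k,\phi_n)$, we set
$$
B_\varepsilon(\lambda,\phi)=\int_{\mathbb R^\ell}dv\,e^{\nu\cdot v}\int dP_b\;e^{-\oint W(y,\phi)}. \tag{5}
$$
Normal ordering refers to the covariance of (4). The integral converges absolutely (Section II.2).

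**Theorem.** *There is $\kappa_0>0$, depending only on $\mathfrak g$ and the word, such that the following holds for $0<\kappa<\kappa_0$. For every $\lambda$ in the open Weyl chamber, all $\mu_i>0$ and every smooth real loop $\phi$,*
$$
\lim_{\varepsilon\to0}B_\varepsilon(\lambda,\phi)=c(\lambda)\,\Psi_\lambda(\phi), \tag{6}
$$
*where*
$$
c(\lambda)=\prod_{\beta\in\Delta^+}\Gamma\big((\lambda,\beta^\vee)\big)\,\Gamma\big(1+\kappa(\lambda,\beta)\big)\,\Gamma\big(1-\tfrac\kappa2(\beta,\beta)\big)^{(\lambda,\beta^\vee)}. \tag{7}
$$

In particular, the limit of the complex integrals (5) is positive and independent of the word. Since $\Psi_\lambda\to1$ when all $(\alpha_i,\phi_0)\to-\infty$, the product (7) is the Harish-Chandra function of the integral. The second $\Gamma$-function is the new feature of $d=1$.

*Comment on the action.* At $\varepsilon=0$ the weight (4) is formally $e^{-S}$, with
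$$
\kappa S=\frac12\sum_{n\ge1}n\Big|\sum_k\beta_k^\vee y_{k,n}\Big|^2-\frac i2\sum_{k>l}(\beta_k^\vee,\beta_l^\vee)\oint y_k\,\partial_\theta y_l-\sum_{n\ge1}\sum_kn\,\bar y_{k,n}(\beta_k^\vee,\phi_n).
$$
This follows by inverting $M$ with (2), applied to the word and its tails. The real quadratic part involves only $r$ of the $\ell$ fields. For $r\ge2$ the integral is therefore oscillatory, which is why the limit in (6) is part of its definition.

*Comment on the scope.* The constant $\kappa_0$ is not optimized, and the whole range $\kappa<1$ of [9] is not reached. The ratios $c(w\lambda)/c(\lambda)$ reproduce the $\Gamma$-factors of the reflection amplitudes [11], but Weyl symmetry of (6) is not proved here.

# Part I. Particular groups

This part is illustrative and is not used in the proof.

## I.1. $SL(2)$

Here $\ell=1$, $\nu=(\lambda,\alpha)$ and
$$
W=\;:\!e^y\!:+\,\hat\mu\, e^{(\alpha,\phi)}:\!e^{-y}\!: .
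$$
The substitution $y=\psi+(\alpha,\phi)/2$ produces a $\cosh\psi$ interaction and an imaginary term proportional to $\oint\psi\,\partial_\theta\phi$. This is a Euclidean form of the kernel of [7]. Up to a sign and a factor absorbed in $\mu$, the ratio $c(-\lambda)/c(\lambda)$ is the function $S(p)$ announced in [1], with $p=-\nu$ and $\tau=1/\kappa$.

As a check, take $\phi=0$, $\nu>1$ and the first order in $\mu$. Formula (1) gives
$$
\mu\,\mathbb EA=\hat\mu\,\frac{\sin\pi\kappa}{\pi}\,\frac{\Gamma(\kappa\nu-\kappa)\Gamma(1+2\kappa)}{\Gamma(1+\kappa+\kappa\nu)}. \tag{8}
$$
The corresponding term of (5), divided by $c(\lambda)$, is
$$
\hat\mu\,\frac{\Gamma(\nu-1)}{c(\lambda)}\,\mathbb E\Big(\oint|1-e^{i\theta}|^{2\kappa}:\!e^{\psi}\!:\Big)^{1-\nu},
$$
where $\psi$ has covariance $-2\kappa\log|e^{i\theta}-e^{i\theta'}|$. This moment is evaluated in [14], and the result is exactly (8).

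## I.2. $SL(3)$

For the word $(1,2,1)$ we have $\nu_1=(\lambda,\alpha_1)$, $\nu_3=(\lambda,\alpha_2)$ and $\nu_2=\nu_1+\nu_3$. With normal ordering understood,
$$
W=e^{y_1}+e^{y_2}+e^{y_3}+\hat\mu_1e^{(\alpha_1,\phi)-y_1}+\hat\mu_2e^{(\alpha_2,\phi)}\big(e^{-y_2}+e^{y_1-y_2-y_3}\big).
$$
The last two monomials have $\sigma=(-1,1,0)$ and $\sigma=(0,0,1)$. After division by $\sin\pi\kappa$, identity (3) reads $(-z_1/z_2+1)+z_1/z_2=1$.

Take $\phi=0$ and the first order in $\hat\mu_2$. By Wick's theorem, an insertion of $:\!e^{p\cdot y}\!:$ contributes
$$
\prod_k\frac{\Gamma(\nu_k+p_k)}{\Gamma(\nu_k)}\,\big(1+\zeta(2)\kappa^2j(p)+\dots\big),
$$
where
$$
j(p)=\sum_k\Big[\nu_kp_k+\tfrac12p_k(p_k+1)-(\nu_k+p_k)(Mp)_k(M^tp)_k\Big].
$$
The two monomials have $j=1-2\nu_2$ and $j=-1$. Their sum is
$$
\frac{1+\zeta(2)\kappa^2(1-2\nu_2)}{\nu_2-1}+\frac{\nu_1(1-\zeta(2)\kappa^2)}{(\nu_2-1)(\nu_3-1)}=\frac{1+\zeta(2)\kappa^2(1-2\nu_3)}{\nu_3-1}.
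$$
The dependence on $\nu_1$ cancels, and the result is the expansion of (8), divided by $\hat\mu$, at $\nu=\nu_3$.

## I.3. $SL(N)$

All fundamental representations are minuscule, so formula (9) below gives $c_p=1$. Thus $W$ is the $d=0$ potential evaluated on loops, with normal ordering and with $\mu_i$ replaced by $\hat\mu_i$.

# Part II. Construction for arbitrary group

## II.1. The potential

Identity (3) is a form of Kashiwara's $q$-boson relation in Feigin's coordinates [15]. We derive it directly.

Put $q=e^{i\pi\kappa}$ and $[m]_j=\sin(\pi\kappa d_jm)/\sin\pi\kappa d_j$, treating $q$ at first as an indeterminate. Consider the irreducible $U_q(\mathfrak g)$-module with lowest weight $-\omega_i$. Let $\omega$ be its highest weight and $v_\omega$ a highest vector. With divided powers, write
$$
f^{(m)}=f_{i_1}^{(m_1)}\cdots f_{i_\ell}^{(m_\ell)},\qquad \omega^k=s_{i_k}\cdots s_{i_\ell}\omega,\qquad m^0_k=(\omega^{k+1},a_k^\vee),
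$$
where $\omega^{\ell+1}=\omega$. Then $\sigma_k(m^0)=-(\omega,a_k)$, and $f^{(m^0)}v_\omega$ is a lowest vector. Let $\zeta$ be the covector equal to $1$ on it and to $0$ on the other weight spaces.

We have $\zeta(f^{(m)}v_\omega)=0$ unless $m=m^0$. Indeed, suppose the factors numbered $k,\dots,\ell$ produce a nonzero vector of weight $\omega^k$. The factors numbered $k+1,\dots,\ell$ produce a vector in a Demazure module whose weights are $\ge\omega^{k+1}$, so $m_k\ge m_k^0$. Extremality of $\omega^k$ gives $m_k\le m_k^0$. Now use induction on $k$.

Define
$$
c_p=\zeta\big(f_i\,f^{(p+m^0)}v_\omega\big), \tag{9}
$$
with $c_p=0$ if $p+m^0$ has a negative entry. Let $\mathcal P_i$ be the set of $p$ for which this Laurent polynomial is nonzero. Comparing weights gives $\sum p_ka_k=-\alpha_i$.

Since $\zeta e_j=0$ and the lowest weight is $-\omega_i$, we have $\zeta f_ie_j=\delta_{ij}\zeta$. Apply this to $f^{(m)}v_\omega$, and move $e_j$ to the right using
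$$
[e_j,f_j^{(n)}]w=\big[({\rm wt}\,w,\alpha_j^\vee)-n+1\big]_j\,f_j^{(n-1)}w.
$$
The result is
$$
\sum_{k:\,i_k=j}\big[\sigma_k(p)/d_j\big]_j\,c_p\Big|_{p=m-m^0-\mathbf e_k}=\delta_{ij}\delta_{m,m^0}.
$$
Multiplying by $z^{m-m^0}\sin\pi\kappa d_j$ and summing over $m$ and $j$ gives (3).

For positivity we use the theorem of Kang and Kashiwara [16]. It identifies the integral form of the module with the Grothendieck group of graded projective modules over cyclotomic quiver Hecke algebras, with divided powers acting by functors. The lowest weight space has rank one, so (9) is a graded multiplicity and has nonnegative coefficients. It is also invariant under $q\to q^{-1}$. Hence $c_p>0$ for small $\kappa$.

We shall also need two consequences of (2) and of $(M+M^t)_{kl}=(a_k,a_l)$. For $p\in\mathcal P_i$ and $p'\in\mathcal P_{i'}$,
$$
\sigma(p)\cdot\nu=(\lambda,\alpha_i),\qquad \sigma(p)\cdot p'+\sigma(p')\cdot p=-(\alpha_i,\alpha_{i'}). \tag{10}
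$$

## II.2. Complex Gaussian fields

Extend $X$ oddly in $x$, and let $X^\varepsilon(x,\theta)$ be its average over $[x-\varepsilon/2,x+\varepsilon/2]$. In particular $X^\varepsilon(0,\theta)=0$. Fix $t\ge0$. Given $X$, let the nonzero modes of $y$ have the measure (4) with
$$
b_{k,n}=(a_k,X_n(t+\varepsilon))\;\frac1\varepsilon\int_{-\varepsilon/2}^{\varepsilon/2}e^{-n(x_k-\varepsilon+u)}du.
$$
Denote the joint integral by $\mathbb E_t$.

Put $\tau=\theta-\theta'$. For $0\le x,x'\le t+\varepsilon/2$, the covariances of $X^\varepsilon$ and of the nonzero modes of $y$ are expressed through the kernels of Appendix A:
$$
\begin{aligned}
&{\rm Cov}\big(y_k(\theta),y_l(\theta')\big)=\kappa(a_k,a_l)L_\varepsilon(x_k-x_l,\tau),\\
&{\rm Cov}\big(y_k(\theta),(\alpha,X^\varepsilon(x,\theta'))\big)=\kappa(a_k,\alpha)\big[L_\varepsilon(t+x_k-x,\tau)-L_\varepsilon(t+x_k+x,\tau)\big],\\
&{\rm Cov}\big((\alpha,X^\varepsilon(x,\theta)),(\alpha',X^\varepsilon(x',\theta'))\big)=\kappa(\alpha,\alpha')\sum_\pm\big[g_\varepsilon(\pm(x-x'),\tau)-g_\varepsilon(\pm(x+x'),\tau)\big].
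\end{aligned} \tag{11}
$$

**Finiteness.** The covariance matrix $\mathbf T_n$ of $(X_n(t+\varepsilon),y_n)$ is triangular. The matrix $\mathbf T_n+\mathbf T_n^*$ is a Gram matrix for the positive definite kernel $\frac\kappa ne^{-n|x-x'|}$. The corresponding vector-valued measures are multiples of $\delta_{t+\varepsilon}-\delta_{-t-\varepsilon}$ and uniform measures on disjoint intervals centred at $t+x_k$. They are independent, so $\mathbf T_n+\mathbf T_n^*>0$.

For fixed $\varepsilon$, the off-diagonal entries of $\mathbf T_n$ decay exponentially in $n$, while the diagonal entries are at least ${\rm const}/n^2$. Hence our measure has a density in $L^{1+\delta}$, for some $\delta>0$, with respect to the real Gaussian measure given by the diagonal parts. This holds locally uniformly in $t$, and also after adding the Fourier coefficients of a smooth loop to $b_n$.

Under that real measure the fields are continuous, and their suprema on compact sets have Gaussian tails. The terms $e^{y_k}$ in the potential make the $v$-integral converge when all $\nu_k>0$. In particular, (5) converges absolutely.

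**Gaussian calculus.** We use potentials
$$
V=\int O_a\,da,\qquad O_a=w_a:\!e^{\Xi_a}\!:,
$$
where the $\Xi_a$ are real linear combinations of the fields, with covariance $C_{ab}$. The weights are continuous and satisfy $|\arg w_a|<\pi/2$. The usual rules hold:

* A smooth shift $b$ of the mean of $\Xi$ multiplies $w_a$ by $e^{b_a}$.
* An insertion of $:\!e^{\Xi_a}\!:$ multiplies $w_b$ by $e^{C_{ab}}$, and adds to $\nu$ the coefficient of $v$ in $\Xi_a$.
* A variation of the weights and covariances inserts $-\int(\delta\log w_a)O_a+\frac12\iint\delta C_{ab}\,O_aO_b$.

The first two rules require the new weights also to satisfy $|\arg w|<\pi/2$.

To justify these rules, replace $V$ by a Riemann sum and use
$$
e^{-we^\xi}=\int_{{\rm Re}\,s=1}\Gamma(s)w^{-s}e^{-s\xi}\frac{ds}{2\pi i}.
$$
This reduces each rule to the Gaussian Laplace transform. Dominated convergence then removes the discretization.

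## II.3. Harish-Chandra function and a uniform bound

Let $Y_k^\varepsilon=\oint:\!e^{\psi_k}\!:$, where $\psi_k$ is the real Gaussian loop with zero average and mode variances $(T_n)_{kk}$. Put
$$
c_\varepsilon(\nu)=\prod_k\Gamma(\nu_k)\,\mathbb E\,(Y_k^\varepsilon)^{-\nu_k},\qquad |\nu|=\sum_k\nu_k.
$$

**Lemma 1.** *Let $u>0$, all $\nu_k>0$ and $|{\rm Im}(a_k,\phi_+)|<\pi/2$. For every bounded functional $G(X)$,*
$$
\int dv\,e^{\nu\cdot v}\,\mathbb E_t\Big[G(X)\exp\Big(-u\sum_k\oint e^{(a_k,\phi_+(t,\theta))}:\!e^{y_k}\!:\Big)\Big]=u^{-|\nu|}c_\varepsilon(\nu)\,\mathbb E\,G(X).
$$
*Moreover, $c_\varepsilon(\nu)$ is bounded uniformly in $\varepsilon$, locally uniformly in $\nu$. For $\nu_k=(\lambda,\beta_k^\vee)$ it converges to (7).*

*Proof.* Move $\phi_+$ into the mean $b_n$. By triangularity, the density relative to independent real loops $\psi_k$ is
$$
\prod_k\exp\sum_{n\ge1}\bar y_{k,n}\xi_{k,n},
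$$
where $\xi_{k,n}$ depends only on $X$, $\phi$ and the $y_l$ with $l<k$.

Integrate first over $y_\ell$. Its real measure and its potential are rotation invariant, so the last factor may be averaged over rotations. This is the mean over $|z|=1$ of $\exp\sum_n\bar y_{\ell,n}\xi_{\ell,n}z^n$, which equals $1$. Repeat for $y_{\ell-1},\dots,y_1$, and then integrate over $v$. This proves the identity.

The variance $(T_n)_{kk}$ is at most $\kappa d_{i_k}/n$ and tends to this value. Thus $Y_k^\varepsilon$ can be realized as a conditional expectation of the chaos mass $Y_k$ with covariance $-2\kappa d_{i_k}\log|e^{i\theta}-e^{i\theta'}|$. For $\kappa<1/2$ the second moments converge, so $Y^\varepsilon_k\to Y_k$ in $L^2$. Jensen's inequality bounds every negative moment of $Y_k^\varepsilon$ by that of $Y_k$, and the negative moments therefore converge.

The Fyodorov–Bouchaud formula, proved by Remy [14], states that
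$$
\mathbb E\,Y_k^{-\nu}=\Gamma(1+\kappa d_{i_k}\nu)\,\Gamma(1-\kappa d_{i_k})^{\nu}.
$$
Since the $\beta_k$ run through $\Delta^+$, we obtain (7). ∎

The total variation of $\mathbb E_t$ need not stay bounded as $\varepsilon\to0$. The following estimate, proved in Appendix B, replaces such a bound.

**Lemma 2.** *Let each $\Xi_a$ be a real combination of the fields $y_k(\theta)$ and $X^\varepsilon(x,\theta)$, $0\le x\le t$, at a single angle $\theta$. Suppose that all weights have nonnegative real parts, and that $V$ contains each $:\!e^{y_k}\!:$ with a weight of real part at least $u>0$. If all $\nu_k>0$, then for every real continuous loop $h$,*
$$
\Big|\int dv\,e^{\nu\cdot v}\,\mathbb E_t\,e^{i\oint h\cdot y-V}\Big|\le u^{-|\nu|}c_\varepsilon(\nu).
$$

## II.4. Moving the defect

Let $N_0\ge1$ bound all the exponents $|p_k|$. Fix a closed ball $\mathcal K$ in the Weyl chamber on which $\nu_k>3N_0$ and $(\lambda,\alpha_i)>d_i$. It does not depend on $\kappa$. Until Section II.6 we assume
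$$
\lambda\in\mathcal K,\qquad |{\rm Im}(\alpha_i,\phi_+)|\le\pi/6 .
$$

Let $V$ consist of the following three families. Each is integrated with $\oint$, and the last also over $0\le x\le t$.

| Type | $\Xi_a$ | $w_a$ |
|---|---|---|
| F | $y_k(\theta)$ | $\exp(a_k,\phi_+(t,\theta))$ |
| E | $(\alpha_i,X^\varepsilon(t,\theta))+p\cdot y(\theta)$, $p\in\mathcal P_i$ | $\hat\mu_ic_p\exp\big(\alpha_i,\ \phi_0+\phi_-(t,\theta)+\kappa t(\alpha_i-2\lambda)\big)$ |
| B | $(\alpha_i,X^\varepsilon(x,\theta))$ | $\mu_i(1-e^{-2x-\varepsilon})^{2\kappa d_i}\exp\big(\alpha_i,\ \phi(x,\theta)+\kappa x(\alpha_i-2\lambda)\big)$ |

Put
$$
\langle G\rangle=\int dv\,e^{\nu\cdot v}\,\mathbb E_t[Ge^{-V}],\qquad Z(t)=\langle1\rangle .
$$
At $t=0$ the field $X$ disappears from $V$. Moving $\phi_+$ into the mean gives
$$
Z(0)=B_\varepsilon(\lambda,\phi). \tag{12}
$$

Below, $K$ denotes constants depending only on $\mathfrak g$, the word and $\mathcal K$. Constants $C$ may also depend on $\kappa,\phi,\mu_i,T$, but not on $\varepsilon$.

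By (11) and Appendix A, $|{\rm Im}\,C_{ab}|\le K\kappa$ for all $t$. For $t\le T$ we also have $|{\rm Re}\,C_{ab}|\le K\kappa\log(1/\varepsilon)+C$. Choose $\kappa$ so small that $3|{\rm Im}\,C_{ab}|\le\pi/6$.

After up to three insertions, all weights then have $|\arg w|\le\pi/3$. The F-weights have real parts at least $\varepsilon^{K\kappa}/C$, and the shifted $\nu_k$ remain positive. Lemmas 1 and 2 give
$$
|\langle O_{a_1}\cdots O_{a_j}\rangle|\le C\varepsilon^{-K\kappa},\qquad j\le3,\quad t\le T. \tag{13}
$$

**Proposition 3.** *For every $T$,*
$$
|Z(T)-Z(0)|\le C\varepsilon^{1-K\kappa}\log^3(1/\varepsilon).
$$

*Proof.* Call a term negligible if its integral over $0\le t\le T$ obeys this bound.

*Step 1. The Ward identity.* The function $\langle O_a\rangle$ is periodic and Lipschitz in $\theta_a$. The integral of its derivative vanishes, which gives
$$
0=\oint(\partial_{\theta_a}\log w_a)\langle O_a\rangle-\oint\!\!\int db\,(\partial_{\theta_a}C_{ab})\langle O_aO_b\rangle .
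$$
Let $s_a=1,-1,0$ for types F, E, B. Multiply this identity by $is_a$, sum, and add the result to the formula for $Z'(t)$. We obtain
$$
Z'(t)=-\int\!\big[(\partial_t-is_a\partial_{\theta_a})\log w_a\big]\langle O_a\rangle+\frac12\iint R_{ab}\langle O_aO_b\rangle-\sum_i\oint\langle O_{{\rm B},i}(t,\theta)\rangle, \tag{14}
$$
where
$$
R_{ab}=(\partial_t-is_a\partial_{\theta_a}-is_b\partial_{\theta_b})C_{ab}.
$$
The square bracket in (14) vanishes for types F and B. For type E it equals $\kappa(\alpha_i,\alpha_i-2\lambda)$.

*Step 2. The kernels $R_{ab}$.* For the pairs FF and BB we have $R=0$ directly. For FB we have $R=0$ by (A.2).

For an E-term put $\eta_0=\alpha_i$, $x_0=0$ and $\eta_l=p_la_l$. Then $\sum_{l=0}^\ell\eta_l=0$, so the cancellation estimates (A.4) apply to sums over $l$.

For EB, with bulk label $(j,x)$ and $\tau=\theta_{\rm E}-\theta_{\rm B}$, formulas (11), (A.1) and (A.2) give
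$$
R=2\kappa\sum_{l=0}^\ell(\eta_l,\alpha_j)\,\partial_t\big[g_\varepsilon(t+x_l-x,\tau)-g_\varepsilon(t+x_l+x,\tau)\big]
=O\Big(\frac{\varepsilon}{(\varepsilon+t-x+|\tau|)^2}\Big).
$$
By (13), this contribution is negligible.

For EE we have $R=\partial_tC$. The $t$-dependent part of the covariance is
$$
2\kappa t(\alpha_i,\alpha_{i'})-\kappa\sum_{l=0}^\ell\big[(\eta_l,\alpha_{i'})g_\varepsilon(2t+x_l,\tau)+(\eta'_l,\alpha_i)g_\varepsilon(-2t-x_l,\tau)\big].
$$
Hence $R=2\kappa(\alpha_i,\alpha_{i'})+O\big(\varepsilon/(\varepsilon+t+|\tau|)^2\big)$, and the remainder is negligible.

For EF, put $\tau=\theta_{\rm F}-\theta_{\rm E}\in[-\pi,\pi]$. The covariance is
$$
H(\tau)-\kappa(\alpha_i,a_k)L_\varepsilon(2t+x_k,\tau),\qquad 
H(\tau)=\kappa\sum_{l=0}^\ell(\eta_l,a_k)L_\varepsilon(x_k-x_l,\tau). \tag{15}
$$
The operator $\partial_t-2i\partial_\tau$ annihilates the term containing $t$, so $R=-2iH'$.

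Set $\tilde H(\tau)=H(\tau)+i\kappa\sigma_k(p)\tau$. We have $\sum_l(\eta_l,a_k)\,{\rm sign}(k-l)=2\sigma_k(p)$. By (A.1) and (A.4), $\tilde H$ is bounded uniformly in $\varepsilon$, and
$$
\tilde H(\pm\pi)=\pm i\pi\kappa\sigma_k(p)+O(\varepsilon),\qquad 
\tilde H'(\tau)=O\Big(\frac\varepsilon{(\varepsilon+|\tau|)^2}\Big). \tag{16}
$$
Thus $R=-2\kappa\sigma_k(p)-2i\tilde H'$.

*Step 3. The constant parts cancel.* Write $E_p$ and $F_k$ for the corresponding terms integrated over $\theta$. Integration by parts in $v_k$ gives
$$
\langle E_pF_k\rangle=(\nu_k+p_k)\langle E_p\rangle-\sum_{p'}p'_k\langle E_pE_{p'}\rangle .
$$
Using (10), we find
$$
-2\kappa\sum_{p,k}\sigma_k(p)\langle E_pF_k\rangle=\kappa\sum_p(\alpha_i,\alpha_i-2\lambda)\langle E_p\rangle-\kappa\sum_{p,p'}(\alpha_i,\alpha_{i'})\langle E_pE_{p'}\rangle .
$$
This cancels the first term of (14) and the constant EE contribution.

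*Step 4. The localized part produces the bulk interaction.* Fix $p$, $k$ and $\theta$, and put
$$
J(\tau)=e^{-\tilde H(\tau)}\langle O_{{\rm E},p}(\theta)\,O_{{\rm F},k}(\theta+\tau)\rangle .
$$
Apply the insertion rule and differentiate in $\tau$. The prefactor $e^{H}$ has been removed, so by (15) the logarithmic derivative of the remaining prefactor is $O(1/(t+\varepsilon))$. Differentiating the shifted weights gives a third insertion, with a kernel of integral $O(\log(1/\varepsilon))$ by (A.3). Therefore (13) yields
$$
|J'(\tau)|\le C\,\varepsilon^{-K\kappa}\,\frac{\log(1/\varepsilon)}{t+\varepsilon}.
$$
By (16), we may replace $J(\tau)$ by $J(0)$ with a negligible error. The remaining integrand is a total derivative:
$$
-2i\int_{-\pi}^\pi\frac{d\tau}{2\pi}\,\tilde H'e^{\tilde H}J(\tau)=\frac2\pi\sin\big(\pi\kappa\sigma_k(p)\big)J(0)+\text{negligible}. \tag{17}
$$

The number $J(0)$ equals $w_{\rm E}w_{\rm F}\,e^{-\kappa(\alpha_i,a_k)L_\varepsilon(2t+x_k,0)}$ times the expectation of the single insertion
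$$
:\!\exp\big((\alpha_i,X^\varepsilon(t,\theta))+(p+\mathbf e_k)\cdot y(\theta)\big)\!: .
$$
With relative error $O(\varepsilon/(t+\varepsilon))$, the exponential prefactor is $(1-e^{-2t-\varepsilon})^{\kappa(\alpha_i,a_k)}$. This error is again negligible.

After this replacement, $J(0)/c_p$ depends on $(p,k)$ only through $i$ and $p+\mathbf e_k$, because these determine $a_k$. We can therefore sum (17) using (3). Only $p+\mathbf e_k=0$ survives, and then $a_k=\alpha_i$.

Since $\frac2\pi\hat\mu_i\sin\pi\kappa d_i=\mu_i$, the surviving term is exactly $\langle O_{{\rm B},i}(t,\theta)\rangle$. It cancels the last term of (14). ∎

We now fix $\kappa_0<1/2$ so that the preceding conditions hold and $K\kappa_0<1$.

## II.5. The asymptotics

Let $T\ge1$, and let $Z_0(T)$ be $Z(T)$ with the E-terms omitted. Multiply these terms by $u\in[0,1]$. The $u$-derivative of the integral is $-\sum_p\langle E_p\rangle$.

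The covariance (15) is bounded uniformly in $\varepsilon$ and $T\ge1$. An E-insertion therefore leaves the real parts of the F-weights bounded below uniformly. Its own weight is $O(e^{-\delta T})$, where
$$
\delta=\min_i\kappa(\alpha_i,2\lambda-\alpha_i)>0.
$$
Lemmas 1 and 2 give
$$
|Z(T)-Z_0(T)|\le C'e^{-\delta T}, \tag{18}
$$
with $C'$ independent of both $\varepsilon$ and $T$.

By Lemma 1, $Z_0(T)=c_\varepsilon(\nu)\,\mathbb E\,e^{-V_{\rm B}}$, where $V_{\rm B}$ is the bulk part of $V$. Let $A_i^T$ and $\Psi^T_\lambda$ be defined by (1) with $x\le T$. For $\kappa<1/2$, the standard second-moment construction of multiplicative chaos gives $V_{\rm B}\to\sum\mu_iA_i^T$ in $L^2$.

Combining this with (12), Proposition 3 and (18), we get
$$
\limsup_{\varepsilon\to0}\big|B_\varepsilon(\lambda,\phi)-c(\lambda)\Psi_\lambda^T(\phi)\big|\le C'e^{-\delta T}.
$$
Letting $T\to\infty$ proves (6) for $\lambda\in\mathcal K$ and $|{\rm Im}(\alpha_i,\phi_+)|\le\pi/6$.

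## II.6. Arbitrary weights and boundary data

Fix any smooth real $\phi$. The function $B_\varepsilon(\lambda,s\phi)$ is holomorphic when ${\rm Re}\,\lambda$ lies in the chamber and $s$ lies in a thin complex neighbourhood of $[0,1]$. We show that it is locally bounded there, uniformly for small $\varepsilon$.

Choose a smooth real loop $h$ with zero average and $\sum_lh_la_l=-\kappa^{-1}\partial_\theta\phi$. Let $\mathcal C$ be convolution with the covariance of $y$. Since $T_n\to\kappa M/n$, the loop $\mathcal Ch$ converges uniformly as $\varepsilon\to0$, and
$$
{\rm Re}\,(\mathcal Ch)_k\longrightarrow{\rm Im}\,(a_k,\phi_+).
$$
Put $s'={\rm Re}\,s$ and $b_k=s(a_k,\phi_+)-is'(\mathcal Ch)_k$. Then $b$ is bounded, and its imaginary part is $O(|{\rm Im}\,s|)+o(1)$. The shift rule gives
$$
B_\varepsilon(\lambda,s\phi)=e^{\frac12s'^2\oint h\cdot\mathcal Ch}\int dv\,e^{\nu\cdot v}\,\mathbb E_0\exp\Big(is'\oint h\cdot y-\oint W(y+b,s\phi)\Big).
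$$
All weights on the right have small arguments. Also $e^{i\,{\rm Im}\,\nu\cdot v}=e^{i\oint{\rm Im}\,\nu\cdot y}$. Lemma 2 supplies the required bound.

We already know convergence for $\lambda\in\mathcal K$ and small real $s$. By Vitali's theorem, $B_\varepsilon$ converges on the whole domain to a holomorphic function.

It remains to show that $\Psi_\lambda(s\phi)$ is real analytic. By Girsanov's theorem,
$$
\Psi_\lambda^T(s\phi)=\mathbb E\Big[e^{-(\lambda,X_0(T))-\kappa(\lambda,\lambda)T}\exp\Big(-\sum_i\mu_iA_i^T\big|_{\lambda=0}\Big)\Big],
$$
where $A_i^T$ is formed with $s\phi$. This is holomorphic in $(\lambda,s)$.

The first factor is a martingale in $T$, so we may use time $T+1$ in it for both $\Psi^T$ and $\Psi^{T+1}$. For $0<u\le1$, use $|1-e^{-z}|\le2|z|^u$ on ${\rm Re}\,z\ge0$, and then Jensen's inequality conditionally on $X_0(T)$. This gives
$$
|\Psi_\lambda^{T+1}-\Psi_\lambda^T|\le C''e^{\kappa|{\rm Im}\,\lambda|^2T}\sum_ie^{2\kappa u\,(ud_i-({\rm Re}\,\lambda,\alpha_i))T},
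$$
with $C''$ independent of $T$. For small $u$ and small ${\rm Im}\,\lambda$, the right side is summable, locally uniformly. Hence $\Psi_\lambda(s\phi)$ is real analytic, and (6) extends to the whole chamber and to $s=1$. The Theorem is proved. ∎

## Appendix A

For $0<\tau<2\pi$ define
$$
L(x,\tau)=\sum_{n\ge1}\frac{e^{-n|x|+in\tau\,{\rm sign}\,x}}n,\qquad g(x,\tau)=-\log\Big(2\sin\frac{\tau+ix}2\Big),
$$
and extend both periodically in $\tau$. The subscript $\varepsilon$ means convolution in $x$ with $\varepsilon^{-1}(1-|x|/\varepsilon)_+$. Thus
$$
L_\varepsilon(x,\tau)=\sum_{n\ge1}\frac1n\big(\varrho_n(x)e^{in\tau}+\varrho_n(-x)e^{-in\tau}\big).
$$
For $0<\tau<2\pi$, summing the series gives
$$
L=g+\tfrac12|x|+\tfrac i2\,{\rm sign}(x)\,(\pi-\tau),\qquad g(x,2\pi-\tau)=g(-x,\tau). \tag{A.1}
$$
Holomorphy in $\tau+ix$ gives
$$
\partial_xg_\varepsilon=i\partial_\tau g_\varepsilon,\qquad \partial_xL_\varepsilon=i\partial_\tau L_\varepsilon\quad(x>\varepsilon). \tag{A.2}
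$$

Both $|{\rm Im}\,g|$ and $|{\rm Im}\,L|$ are at most $\pi/2$. Let $|\tau|$ denote the distance to $2\pi\mathbb Z$, and put $D=\varepsilon+|x|+|\tau|$. For bounded $x$ and either first derivative $\partial$,
$$
|g_\varepsilon|\le\log(1/\varepsilon)+C,\qquad |\partial g_\varepsilon|\le C/D. \tag{A.3}
$$
For $D=O(\varepsilon)$, these follow by rescaling the logarithmic singularity and putting the derivative on the convolution kernel. For larger $D$, they follow from the explicit formula for $g$.

If $\sum b_l=0$ and $u_l=O(\varepsilon)$, then
$$
\Big|\sum_lb_l\,g_\varepsilon(x+u_l,\tau)\Big|\le\frac{C\varepsilon}D,\qquad 
\Big|\sum_lb_l\,\partial g_\varepsilon(x+u_l,\tau)\Big|\le\frac{C\varepsilon}{D^2}. \tag{A.4}
$$
The first estimate follows from (A.3) and the mean value theorem. The second follows from (A.3) when $D=O(\varepsilon)$, and from $|\partial^2g_\varepsilon|\le C/D^2$ otherwise.

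## Appendix B

**Proof of Lemma 2.** We adapt the method of repeated reflections [17].

*Discretization.* Take $\theta_j=2\pi j/N$ with $N$ even, and replace the $x$-integrals by Riemann sums. Put
$$
\chi(y)=\exp\Big(\frac1N\sum_k\big(\nu_ky_k-u:\!e^{y_k}\!:\big)\Big),\qquad 
\Lambda(G)=\int dv\;\mathbb E_t\Big[G\prod_j\chi(y(\theta_j))\Big].
$$
This is a rotation invariant linear functional, bounded on bounded functions $G$ of the lattice fields.

The discretized integral in the lemma is $\Lambda(\prod_jh_j)$, where $h_j$ is a continuous function of the fields at $\theta_j$ and $|h_j|\le1$. It suffices to prove
$$
\Big|\Lambda\Big(\prod_jh_j\Big)\Big|\le\Lambda(1). \tag{B.1}
$$
Indeed, dominated convergence at fixed $\varepsilon$ then removes the lattice, and Lemma 1 evaluates the right side.

*Reflection positivity.* Let $\Theta$ be the reflection $\theta\to-\theta$ followed by complex conjugation. We claim that
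$$
\Lambda(G\,\Theta G)\ge0 \tag{B.2}
$$
whenever $G$ depends only on fields with $0\le\theta\le\pi$.

Index these fields by $a$, and consider the form
$$
\mathcal Q(\xi,\xi')=\sum_{a,b}\xi_a\bar\xi_b'\,C_{ab}(\theta_a+\theta_b),
$$
where $C_{ab}(\tau)$ is the covariance at angular difference $\tau$. The Fourier coefficients in (11) are real, so $\mathcal Q$ is Hermitian. Call $\xi$ neutral if, for each $k$, its coefficients at the variables $y_k(\theta_j)$ sum to zero.

Associate with $y_k$ the vector $a_k$ times the uniform probability measure on the interval of length $\varepsilon$ centred at $t+x_k$. Associate with $(\alpha,X^\varepsilon(x))$ the vector $\alpha$ times the difference of such measures centred at $x$ and $-x$.

By (11) and (A.1), the covariance is $\kappa$ times the pairing of these measures through $g$, plus corrections. The corrections are constant in $\tau$ for $yX$ pairs and affine in $\tau$ for $yy$ pairs. They contribute nothing to $\mathcal Q$ on neutral vectors.

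Put $w=\theta+ix$ and $z=\cot(w/2)$. Then ${\rm Re}\,z>0$ for $0<\theta<\pi$. Up to a function of $w$ and a function of $\bar w'$,
$$
g(x-x',\theta+\theta')=-\log(z+\bar z')=\int_0^\infty\big(e^{-sz}\,\overline{e^{-sz'}}-e^{-s}\big)\frac{ds}s.
$$
A neutral vector gives a measure of total mass zero. Hence $\mathcal Q\ge0$ on neutral vectors. Continuity of the regularized covariances includes the angles $0$ and $\pi$.

To deduce (B.2), approximate $G$ by smooth compactly supported functions. Absorb into $G$ the factors $\chi$ on the upper half-circle, with square roots at the two endpoints, and expand the result in a Fourier integral. The Gaussian expectation produces the kernel
$$
A(\xi)\,\overline{A(\xi')}\,e^{\mathcal Q(\xi,\xi')}
$$
for some function $A$. The $v$-integral imposes that $\xi-\xi'$ be neutral. On each coset of the neutral subspace, this kernel is positive semidefinite by the Schur product theorem. This proves (B.2).

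*Repeated reflections.* Let $S_k$ be the supremum of $|\Lambda(\prod h_j)|$ over all families with $|h_j|\le1$ in which at least $k$ cyclically consecutive functions equal $1$. Then $S_k\le S_0<\infty$ and $S_N=\Lambda(1)$.

Rotate such a family so that $h_{-1}=\dots=h_{-k}=1$. Split the product into the factors with $0\le j\le N/2$ and the remaining factors. Apply the Cauchy–Schwarz inequality provided by (B.2).

The doubled first group is bounded by $S_0$. The doubled second group has no factor at $j=0$ or $j=N/2$, so it contains at least $\min(2k+1,N)$ consecutive functions equal to $1$. Therefore
$$
S_k^2\le S_0\,S_{\min(2k+1,N)}.
$$
Starting from $k=0$, we obtain $S_0=S_1=S_3=\dots=S_N$. This is (B.1). ∎
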